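\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\git}{/\!\!/}
\newcommand{\wt}{\widetilde}
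\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}

\title[Hodge numbers of Kirwan's desingularization]{The Hodge numbers of Kirwan's desingularization of the moduli space of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hodge numbers of Kirwan's partial desingularization of the moduli space of semistable vector bundles on a curve of genus at least two. The result holds in every rank and degree, with or without fixed determinant; Kirwan obtained the Betti numbers in rank two in 1986. The main step is a plethystic functional equation which determines the cohomology of every fibre of the desingularization, together with its monodromy. We prove it using quivers whose vertices move in an algebraic variety. The same formula applies to moduli of sheaves on the projective plane.
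\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth projective complex curve of genus $g\geq 2$, with Jacobian $J$. Fix coprime integers $r_0\geq 1$ and $d_0$. For $n\geq 1$, let $M_n$ be the moduli space of semistable vector bundles on $C$ of rank $r=nr_0$ and degree $d=nd_0$, and let $N_n\subset M_n$ be a fibre of the determinant map. Every rank and degree arises in this way, with $n=\gcd(r,d)$. For $n\geq 2$ these spaces are singular, unless $g=r=2$. Kirwan \cite{K85,K86} constructed canonical partial desingularizations
\[ \wt M_n\to M_n \qquad\text{and}\qquad \wt N_n\to N_n, \]
and found their Betti numbers when $r=2$. We find their Hodge numbers for all $r$ and $d$. Both varieties are projective with finite quotient singularities, so it is enough to compute their Hodge--Deligne polynomials $\e=\sum(-1)^{i+j}h^{i,j}u^iv^j$.

Put
\[ \gamma:=(g-1)r_0^2,\qquad q:=uv,\qquad Q:=q^{\gamma},\qquad K:=\QQ[\![u^{-1},v^{-1}]\!][u,v]. \]
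The input to our formula is the Hodge--Deligne series $a_n\in K$ of the stack of semistable bundles of rank $r$ and degree $d$. It is known \cite{HN,Za,LR,EK,BD} that
\begin{equation}\label{eq:zagier}
a_n=\sum_{r_1+\dots+r_k=r}\frac{q^{(g-1)\sum_{i<j}r_ir_j+\sum_{i<k}(r_i+r_{i+1})\{(r_1+\dots+r_i)d/r\}}}{\prod_{i<k}(1-q^{r_i+r_{i+1}})}\,\beta_{r_1}\cdots\beta_{r_k},
\end{equation}
where the $r_i$ are positive, $\{\cdot\}\in[0,1)$ is the fractional part, and
\[ \beta_r=\frac{(1-u)^g(1-v)^g}{q-1}\prod_{i=1}^{r-1}\frac{(1-uq^i)^g(1-vq^i)^g}{(q^i-1)(q^{i+1}-1)}. \]

We use symmetric functions with one alphabet for each pair $(n,m)$ of positive integers. The pair stands for a stable summand of rank $nr_0$ occurring with multiplicity $m$. Thus let
\[ \Lambda:=K[\,p_k(n,m) : k,n,m\geq 1\,],\qquad \deg p_k(n,m)=knm,\qquad x_{n,m}:=p_1(n,m). \]
The Adams operation $\psi_j$ sends $p_k(n,m)$ to $p_{jk}(n,m)$, and raises $u$, $v$ and all auxiliary variables to the $j$th power. We write $\Exp(f)=\exp(\sum_j\psi_j(f)/j)$, and $\Log$ for its inverse. For a family $y=(y_{n,m})$, the plethysm $f\mapsto f\circ y$ is the $K$-algebra homomorphism with $p_k(n,m)\mapsto\psi_k(y_{n,m})$.

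For a series $P=\sum_{n\geq0}P_nz^n$ with $P_0=1$, define $P^\dagger=\sum_{n\geq 0} P^\dagger_nz^n$ and $\St(P)$ by
\[ \sum_{i+j=n}Q^{ij}P_iP_j^\dagger=\delta_{n,0},\qquad \St(P):=(1-q)\Log(P^\dagger). \]
Define $s_n\in K$ and families $\sS$, $\sD$, $\sL$ in $\Lambda$ by
\begin{gather*}
\sum_{n\geq1}s_nz^n=\St\Big(1+\sum_{n\geq 1}a_nz^n\Big),\\
\sum_{n\geq1}\sS_{n,m}z^n=\St(\mathsf A_m),\quad\text{where}\quad \mathsf A_m:=\sum_{n\geq0}Q^{n^2}z^n\cdot[z^n]\Exp\Big(\frac{q}{q-1}\sum_{l\geq1}x_{l,m}z^l\Big),\\
\sD_{n,m}=q^{\gamma n^2+1}x_{n,m},\qquad\qquad \sum_{m\geq1}\sL_{n,m}z^m=\Log\Big(1+\sum_{m\geq1}x_{n,m}z^m\Big).
\end{gather*}
Finally, let $f\mapsto f^\flat$ be the adjoint of $f\mapsto f\circ\sL$ for the Hall pairing on $\Lambda$, which is recalled in \S\ref{subsec:hd}. This operator removes diagonals; for example, $(x_{1,1}^2)^\flat=x_{1,1}^2-x_{1,2}$.

\begin{mainthm}\label{thm:main}
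For each $n\geq1$ there is a unique homogeneous element $\sF_n\in\Lambda$ of degree $n$ such that
\begin{equation}\label{eq:main}
\sF_n^\flat\circ\sS=\Big(\big(q\,\sF_n-(q-1)x_{n,1}\big)\circ\sD\Big)^\flat.
\end{equation}
Let $s^{(e)}$ be the family with $s^{(e)}_{k,m}=s_k$ if $e\mid m$, and $s^{(e)}_{k,m}=0$ otherwise. Then
\[ \e(\wt M_n)=\sF_n^\flat\circ s^{(1)}\qquad\text{and}\qquad \e(\wt N_n)=\frac{1}{(1-u)^g(1-v)^g}\sum_{e\mid n}\varphi_{2g}(e)\,\sF_n^\flat\circ s^{(e)}, \]
where $\varphi_{2g}(e)$ is the number of elements of order $e$ in $(\Z/e)^{2g}$.
\end{mainthm}

Equation \eqref{eq:main} is a finite triangular linear system. Its solution $\sF_n$ records the cohomology of all the fibres of $\wt M_n\to M_n$, with their monodromy. Solving it for $n\leq 3$ gives the following formulas, in which $[k]:=1+q+\dots+q^{k-1}$.

\begin{maincor}\label{cor:small}
Set
\[ c_1=[\gamma]^2[2\gamma]\big((1+Q)^2+3q[2\gamma-1]\big),\qquad c_2=[2\gamma][2\gamma+1]\,\psi_2([\gamma]),\qquad c_3=\psi_3([2\gamma]), \]
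and put $c'=(c_1+c_2)/2$ and $c''=(c_1+3c_2+2c_3)/6$. The expressions below equal $\e(\wt M_n)$ when $\varepsilon=1$, and equal $(1-u)^g(1-v)^g\,\e(\wt N_n)$ when $\varepsilon=n^{2g}$.
\begin{enumerate}
\item For $n=2$:
\[ s_2+\tfrac12([\gamma]s_1)^2+\tfrac12\psi_2([\gamma]s_1)+\varepsilon\,\frac{q[\gamma][\gamma+1]^2}{[2]}\,s_1. \]
\item For $n=3$:
\begin{multline*}
s_3+[2\gamma]^2s_2s_1+\tfrac16c_1s_1^3+\tfrac12c_2s_1\psi_2(s_1)+\tfrac13c_3\psi_3(s_1)\\
+q[\gamma+1]c's_1^2+\varepsilon\big(q[2\gamma+2]c''+q^2[\gamma][\gamma+1]c'\big)s_1.
\end{multline*}
\end{enumerate}
\end{maincor}

Kirwan's case is part (1) with $r_0=1$. Table \ref{table:betti} lists some values, of which the last row is new.

\begin{table}[h]
\begin{tabular}{|c|c|c|l|}
\hline
$g$ & $r$ & $\dim \wt N_r$ & $b_0,\,b_1,\,\dots,\,b_{\dim}$\\ \hline
$2$ & $2$ & $3$ & $1,\ 0,\ 17,\ 0$\\ \hline
$3$ & $2$ & $6$ & $1,\ 0,\ 66,\ 6,\ 145,\ 6,\ 224$\\ \hline
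$2$ & $3$ & $8$ & $1,\ 0,\ 85,\ 12,\ 352,\ 48,\ 900,\ 104,\ 1261$\\ \hline
\end{tabular}
\medskip
\caption{Betti numbers of the partial desingularization for bundles of rank $r$ with trivial determinant, up to the middle degree.}
\label{table:betti}
\end{table}

The element $\sF_n$ depends only on $\gamma$, and it also governs other moduli problems.

\begin{mainthm}\label{thm:plane}
Let $\nu\in K_0(\PP^2)$ be a primitive class with $\chi(\nu,\nu)<0$, and now put $\gamma=-\chi(\nu,\nu)$. Let $M_n$ be the moduli space of Gieseker semistable sheaves of class $n\nu$, and let $a_n$ be the Hodge--Deligne series of the corresponding stack. With $s_k$ and $\sF_n$ defined as above, the partial desingularization of $M_n$ satisfies $\e(\wt M_n)=\sF_n^\flat\circ s^{(1)}$.
\end{mainthm}

\subsection{Method}
Near a polystable bundle, $M_n$ is modelled on a moduli space $Y$ of semisimple quiver representations. The partial desingularization $\wt Y$ has two descriptions. Up to an affine factor, it is an orbifold line bundle over its central fibre. It is also a union of fibrations over the strata of $Y$, whose fibres are the central fibres of other local models. Comparing the two gives a recursion for the fibres.

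Summands of equal rank can be permuted, so the recursion has to be equivariant. We arrange this by letting the vertices of the quiver move in an auxiliary variety. The two descriptions then become the two sides of \eqref{eq:main}.

\subsection{Algebro-geometric context}
For $n=1$ there is nothing to blow up. In that case the Betti numbers go back to Harder--Narasimhan \cite{HN} and Atiyah--Bott \cite{AB}, and the Hodge numbers were computed by Earl--Kirwan \cite{EK}.

For $n\geq2$, Kirwan \cite{K85,K86} gave a procedure which follows equivariant cohomology through the blow-ups. Each step requires the equivariant cohomology of a strict transform of a fixed locus, and of the unstable strata created by blowing it up. She carried this out for $r=2$, and used the answer to compute intersection cohomology. Her result is the starting point for the Betti numbers of Seshadri's desingularization \cite{KL} and of the space of Hecke cycles \cite{CCK}. Gonz\'alez-Mart\'inez \cite{Go} refined the procedure to Hodge numbers, again with explicit results in rank two. Intersection pairings on the partial desingularizations are studied in \cite{JKKW}.

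The intersection cohomology of $M_n$ is now known in all ranks, by Mozgovoy--Reineke \cite{MR15}; see also Felisetti--Szenes--Trapeznikova \cite{FST}. These papers replace $\wt M_n$ by spaces of framed or parabolic bundles, and do not compute its cohomology. We know of no earlier formula for the Betti numbers of $\wt M_n$ or $\wt N_n$ with $n\geq2$ and $r\geq3$.

The operator $\St$ comes from the count of stable quiver representations by Mozgovoy--Reineke \cite{MR09}. Lemma \ref{lem:count} adapts their argument, and we claim no novelty for the fact that $s_n$ is the Hodge--Deligne polynomial of the stable locus.

\subsection{Combinatorial context}
The recursion for the fibres is an analogue of the recursion for Chow polynomials of matroids \cite{JKU,FMSV}, which was extended to kernels on posets in \cite{FMV}. For the braid arrangement, Kannan--K\"uhne \cite{KK} express the equivariant form of that recursion as a plethystic equation, in which a substitution adds one level of degeneration at the cost of a factor $[\C^\star]$. We use the same device. The extra difficulty here is that stable summands can become isomorphic, which makes the stabilizers non-abelian. The alphabets with $m\geq2$ and the operator $\flat$ account for this.

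Our treatment of configuration spaces follows Getzler \cite{Ge} and Getzler--Pandharipande \cite{GP}. Symmetric functions in many alphabets are applied to weighted configuration spaces by G--O'Desky \cite{GO}.

\subsection{Outline}
Section \ref{sec:kirwan} describes Kirwan's construction and its local models. In \S\ref{sec:sym} we sum over strata, and deduce Theorem \ref{thm:main} from two identities in $\Lambda$. These are proved in \S\ref{sec:key}. Corollary \ref{cor:small} is derived in \S\ref{sec:numerical}, and Theorem \ref{thm:plane} in \S\ref{sec:plane}.

\section{Kirwan's partial desingularization}\label{sec:kirwan}
From now on $\gamma$ may be any positive integer. For vector bundles it is $(g-1)r_0^2$.

\subsection{The construction}\label{subsec:construction}
Let a reductive group $G$ act on a smooth variety $R$, with good quotient $X$. Assume that over a dense open subset of $X$, each fibre of $R\to X$ is a single orbit. We treat the connected components of $X$ separately. The locus $Z\subset R$ where the stabilizer has maximal dimension is smooth and closed. If $Z\neq R$, blow up $Z$ and delete the strict transform of its \emph{saturation}, that is, of the set of points whose orbit closure meets $Z$. The result is again a smooth variety with a good quotient, and the maximal dimension of a stabilizer has dropped. Repeat until this dimension is constant.

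The final quotient $\wt X$ has finite quotient singularities, and $\wt X\to X$ is projective and birational. It depends only on the stack $[R/G]$; see \cite{K85} and \cite[Theorem 2.11]{ER}. The construction commutes with smooth base change $X'\to X$. Indeed, each centre pulls back on each component either to the locus of maximal stabilizers or to the empty set, and blow-ups and saturations commute with this base change.

\subsection{Types and local models}
\begin{defn}
A \emph{type} is a finite multiset $\tau=\{(n_1,m_1),\dots,(n_k,m_k)\}$ of pairs of positive integers. We fix a numbering of its elements, and put
\[ |\tau|=\sum_i n_im_i,\qquad \delta(\tau)=\sum_i(\gamma n_i^2+1). \]
Let $W_\tau$ be the group of permutations of $\{1,\dots,k\}$ which preserve the labels $(n_i,m_i)$. The types $\{(n,1)\}$ are called \emph{stable}.
\end{defn}

Consider the quiver with vertices $1,\dots,k$ and with $a_{ij}=\gamma n_in_j+\delta_{ij}$ arrows from $i$ to $j$. Set
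\[ R_\tau=\bigoplus_{i,j}\Hom(\C^{m_i},\C^{m_j})\otimes\C^{a_{ij}},\qquad G_\tau=\prod_i\GL_{m_i},\qquad Y_\tau=R_\tau\git G_\tau. \]
There are at least two loops at each vertex, and arrows in both directions between any two vertices. Hence a general point of $R_\tau$ is a simple representation, and $\wt Y_\tau$ is defined. Separating the traces of the loops gives
\[ R_\tau=\C^{\delta(\tau)}\oplus V_\tau, \]
where $G_\tau$ acts trivially on the first summand and $V_\tau^{G_\tau}=0$. The group $W_\tau$ acts on all these spaces by permuting the vertices.

\begin{defn}
Let $F_\tau$ and $\mathcal Z_\tau$ be the reduced fibres over the origin of $\wt Y_\tau\to Y_\tau$ and of $[R_\tau/G_\tau]\to Y_\tau$, respectively.
\end{defn}

If $\tau$ is stable, then $\wt Y_\tau=\A^{\delta(\tau)}$ and $F_\tau$ is a point.

\begin{lem}\label{lem:cone}
If $\tau$ is not stable, there are $W_\tau$-equivariant isomorphisms of mixed Hodge structures
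\[ H^j_c(\wt Y_\tau;\QQ)\cong H^{j-2\delta(\tau)-2}(F_\tau;\QQ)(-\delta(\tau)-1). \]
\end{lem}

\begin{proof}
Write $V=V_\tau$ and $G=G_\tau$. By base change, $\wt Y_\tau=\A^{\delta(\tau)}\times\wt{V\git G}$, so it suffices to study the second factor. The group $G$ is connected and fixes only the origin of $V$. Therefore the first step of the construction replaces $V$ by the total space of $\mathcal O(-1)$ over $\PP(V)^{ss}$.

We claim that every later stage is the total space of the pullback $L$ of $\mathcal O(-1)$ to a smooth $G$-variety $P$ over $\PP(V)^{ss}$. Suppose this holds at some stage. The non-vanishing loci of invariant forms on $V$ cover $P$ by saturated open sets. On each of these, a positive power $L^{\otimes l}$ is equivariantly trivial. This has two consequences.

First, the identity component of the stabilizer of a point of $P$ acts trivially on the fibre of $L$. So the next centre is $L|_Z$, where $Z\subset P$ is the locus of maximal stabilizers. Second, over each of these open sets, the $l$th power map $L\to P\times\A^1$ is finite and equivariant for the trivial action on $\A^1$. It therefore maps orbit closures onto orbit closures. So the saturation of $L|_Z$ is the preimage of the saturation of $Z$. It follows that the next stage is the pullback of $L$ to the next stage of $P$, which proves the claim.

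At the last stage, $G/\C^\star$ acts on $P$ with finite stabilizers. A nonzero vector of $L$ maps to a point of $V$ outside the nullcone, so the fibre $F_\tau$ is the zero section $P/G$. The lemma is now the rational Thom isomorphism for the orbifold line bundle $L/G\to P/G$. Every step is canonical, hence $W_\tau$-equivariant.
\end{proof}

\subsection{The stratification by type}
Given varieties $Z_1,Z_2,\dots$, let $\Conf_\tau(Z)\subset\prod_iZ_{n_i}$ be the set of tuples of distinct points of $\coprod_nZ_n$. We isolate the properties of bundles that we need, since they will be used for three different categories.

\begin{defn}\label{defn:system}
A \emph{$\gamma$-system} consists of a $\C$-linear abelian category with an additive integer-valued \emph{size} $|E|$, positive on nonzero objects, such that
\begin{equation}\label{eq:euler}
\dim\Ext^1(E,E')-\dim\Hom(E,E')=\gamma\,|E|\,|E'|,
\end{equation}
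together with smooth quotient stacks $\M_n$ of finite type parameterizing the objects of size $n$. We require $\M_n$ to have a quasi-projective good quotient $M_n$ whose points are the semisimple objects. Let $M_n^s\subset M_n$ be the locus of simple objects. Let $M_\tau\subset M_{|\tau|}$ be the locus of objects $\bigoplus_iE_i^{\oplus m_i}$, where the $E_i$ are distinct simple objects of sizes $n_i$. We also require the following.
\begin{enumerate}
\item[(a)] \'Etale locally on $M_n$ near a point of $M_\tau$, the stack $\M_n$ is $\A^l\times[V_\tau/G_\tau]$ for some $l$, and $M_\tau$ corresponds to $\A^l\times\{0\}$. The normal bundle to the substack of semisimple objects $E$ of type $\tau$ is the $\Aut(E)$-stable complement of the invariants in $\Ext^1(E,E)$.
\item[(b)] Numberings of the summands $E_i$ form a $W_\tau$-torsor $\widehat M_\tau\to M_\tau$, and taking summands is a bijective morphism $\widehat M_\tau\to\Conf_\tau(M^s)$.
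\end{enumerate}
\end{defn}

By (a), simple objects are dense, so the partial desingularization $\wt M_n$ is defined.

Semistable bundles of slope $d_0/r_0$ form a $\gamma$-system, with $|E|=\operatorname{rk}(E)/r_0$. Equation \eqref{eq:euler} is Riemann--Roch. It shows that $\Aut(E)\cong G_\tau$ and $\Ext^1(E,E)\cong R_\tau$ for a polystable bundle $E$ of type $\tau$. Property (a) is then Luna's slice theorem \cite{Lu}, applied to the smooth open subset of a Quot scheme which presents $\M_n$; see \cite{La}. For (b), direct sum gives a bijective morphism from $\Conf_\tau(M^s)/W_\tau$ to the smooth variety $M_\tau$, and this is an isomorphism.

\section{Symmetric functions and configuration spaces}\label{sec:sym}

\subsection{Hodge--Deligne series}\label{subsec:hd}
For a variety $X$, set
\[ \e(X)=\sum_{i,j,k}(-1)^k\,h^{i,j}\big(H^k_c(X)\big)u^iv^j. \]
The cohomology of a stack $[X/\GL_N]$ is computed, in any bounded range and up to a Tate twist and shift, by a quotient $(X\times U)/\GL_N$ with $U$ open in a large representation. In this way quotient stacks have Hodge--Deligne series in $K$, and $\e([X/\GL_N])=\e(X)/\e(\GL_N)$.

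A \emph{twist} $\omega$ on $X$ will mean one of two things.
\begin{itemize}
\item A complex local system of rank one and finite order. Its cohomology is an eigenspace in the cohomology of a cyclic cover, so it has Hodge numbers. These define $\e(X,\omega)$.
\item A locally constant function whose values are monomials in auxiliary variables. Then $\e(X,\omega)=\sum\omega(X')\e(X')$, summed over the connected components $X'$.
\end{itemize}
Twists of the same kind can be multiplied and pulled back. If $w$ is an automorphism of finite order of $(X,\omega)$, we define $\e(X,\omega;w)$ by using traces of $w$ in place of dimensions.

For $w\in W_\tau$, let $p_w\in\Lambda$ be the product with one factor $p_k(n,m)$ for each $k$-cycle of $w$ on indices labelled $(n,m)$. We call $p_w$ a monomial of type $\tau$. If $W_\tau$ acts on $(X,\omega)$, set
\[ \ch_\tau(X,\omega)=\frac{1}{|W_\tau|}\sum_{w\in W_\tau}\e(X,\omega;w)\,p_w. \]
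The Hall pairing is the $K$-bilinear form for which distinct monomials are orthogonal, and $\langle p_w,p_w\rangle$ is the order of the centralizer of $w$ in $W_\tau$. The K\"unneth formula and the Cauchy identity give
\begin{equation}\label{eq:cauchy}
\big\langle\ch_\tau(X'),\ch_\tau(X,\omega)\big\rangle=\e\big((X'\times X)/W_\tau,\omega\big),\qquad \Big\langle f,\Exp\Big(\sum_{n,m}y_{n,m}x_{n,m}\Big)\Big\rangle=f\circ y.
\end{equation}
Here $W_\tau$ acts freely on $X$, and the $y_{n,m}$ are scalars, possibly involving the auxiliary variables.

\subsection{Configuration spaces}
Let $Z_1,Z_2,\dots$ be quasi-projective varieties, each with a twist $\omega$. Give $\Conf_\tau(Z)$ the twist $\omega_\tau=\omega^{m_1}\boxtimes\dots\boxtimes\omega^{m_k}$. The next lemma is a version with multiplicities of Getzler's formula \cite{Ge}.

\begin{lem}\label{lem:conf}
Let $y_{n,m}=\e(Z_n,\omega^m)$. For every $f\in\Lambda$,
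\[ \sum_\tau\big\langle f,\ch_\tau(\Conf_\tau(Z),\omega_\tau)\big\rangle=f^\flat\circ y. \]
\end{lem}

\begin{proof}
Put $\mathsf K=\sum_\tau\ch_\tau(\Conf_\tau(Z),\omega_\tau)$, including the empty type. By the K\"unneth formula, the same sum for the full products $\prod_iZ_{n_i}$ equals $\Exp(\sum y_{n,m}x_{n,m})$.

Stratify each product according to which coordinates coincide. A stratum is indexed by a partition of the index set into blocks, on each of which $n_i$ is constant. It is a configuration space with one point for each block. If we label a block by the common value of $n_i$ and the sum of the $m_i$, then $\omega_\tau$ restricts to the twist of this configuration space. Permutations within a block act trivially on the stratum and on its twist.

The possible blocks with label $(n,m)$ have cycle index
\[ \mathsf H_{n,m}=[z^m]\Exp\Big(\sum_{l\geq1}x_{n,l}z^l\Big). \]
Since composition corresponds to plethysm \cite[\S5]{GP}, the stratification gives $\Exp(\sum y_{n,m}x_{n,m})=\mathsf K\circ\mathsf H$. The substitutions $\mathsf H$ and $\sL$ are mutually inverse, so
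\[ \mathsf K=\Exp\Big(\sum y_{n,m}x_{n,m}\Big)\circ\sL. \]
Now use the definition of $\flat$ and the second identity in \eqref{eq:cauchy}.
\end{proof}

\subsection{Summing over strata}
Define
\begin{equation}\label{eq:defF}
\sF_n:=\sum_{|\tau|=n}\ch_\tau(F_\tau),\qquad \sZ_n:=\sum_{|\tau|=n}\ch_\tau(\mathcal Z_\tau).
\end{equation}
We will show that $\sF_n$ is the element of Theorem \ref{thm:main}. A \emph{twist of a $\gamma$-system} is a twist $\omega$ on each $M_n$, whose pullback to each $\widehat M_\tau$ agrees $W_\tau$-equivariantly with the pullback of $\omega_\tau$.

\begin{prop}\label{prop:strata}
For a $\gamma$-system with a twist $\omega$, let $y_{n,m}=\e(M_n^s,\omega^m)$. Then
\[ \e(\wt M_n,\omega)=\sF_n^\flat\circ y\qquad\text{and}\qquad \e(\M_n,\omega)=\sZ_n^\flat\circ y. \]
\end{prop}

\begin{proof}
Let $\pi$ be either $\wt M_n\to M_n$ or $\M_n\to M_n$, and let $\Phi_\tau$ be $F_\tau$ or $\mathcal Z_\tau$ accordingly. By Definition \ref{defn:system}(a) and base change, $\pi$ is \'etale locally trivial over $M_\tau$, with reduced fibre $\Phi_\tau$. Hence $R^j\pi_!\QQ$ restricts to a locally constant family of mixed Hodge structures on $M_\tau$. We claim that this family is the one associated to the torsor $\widehat M_\tau$ and the $W_\tau$-module $H^j_c(\Phi_\tau)$.

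To see this, shrink $M_n$ so that $M_\tau$ is closed. Deform $\M_n$ to the normal bundle of the substack of semisimple objects of type $\tau$. In the charts of (a), the total space of this deformation is $\A^1\times\A^l\times[V_\tau/G_\tau]$. So our family extends to a locally constant family on $\A^1\times M_\tau$, and we may replace $\M_n$ by the normal bundle.

\'Etale locally on $\widehat M_\tau$, choose universal families of the summands $E_i$ and bases of the vector bundles $\Ext^1(E_i,E_j)$. These choices identify the normal bundle with a product with fibre $[V_\tau/G_\tau]$. Two such identifications differ locally by a map to $\prod_{i,j}\GL_{a_{ij}}$. This group is connected, so it acts trivially on $H_c^j(\Phi_\tau)$. Our family is therefore canonically constant on $\widehat M_\tau$. Renumbering the summands acts through the given action of $W_\tau$, which proves the claim.

The Leray spectral sequence with compact supports respects Hodge structures \cite{Sa}; for stacks we apply this to the approximations of \S\ref{subsec:hd}. By the claim, its terms over $M_\tau$ are
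\[ \big(H_c^i(\widehat M_\tau,\omega)\otimes H_c^j(\Phi_\tau)\big)^{W_\tau}. \]
An equivariant bijective morphism is an isomorphism on the pieces of an invariant stratification, so it preserves $\ch_\tau$. Using Definition \ref{defn:system}(b), we obtain
\[ \e(\pi^{-1}(M_\tau),\omega)=\big\langle\ch_\tau(\Phi_\tau),\ch_\tau(\Conf_\tau(M^s),\omega_\tau)\big\rangle. \]
Sum over $\tau$ and apply Lemma \ref{lem:conf}.
\end{proof}

\subsection{Two relations in $\Lambda$}\label{subsec:relations}
Give $p_k(n,m)$ the \emph{height} $km^2$, so that a monomial of type $\tau$ has height $\dim G_\tau$. From the definitions, $\sS_{n,m}-\sD_{n,m}$ involves only monomials of height greater than $m^2$, and $\sL_{n,m}-x_{n,m}$ involves only monomials of height less than $m^2$. Hence for a monomial $p$ of type $\tau$,
\begin{equation}\label{eq:triangular}
p\circ\sD=q^{\delta(\tau)}p,\qquad p\circ\sS=q^{\delta(\tau)}p+\cdots,\qquad p^\flat=p+\cdots,
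\end{equation}
where the omitted terms have the same degree as $p$ and greater height. In particular, all three operators are invertible.

\begin{thm}\label{thm:key}
The elements \eqref{eq:defF} have the following properties.
\begin{enumerate}
\item $\sF_n$ satisfies \eqref{eq:main}.
\item $\St\big(1+\sum_{n\geq1}\sZ_n^\flat z^n\big)=\sum_{n\geq1}x_{n,1}z^n$.
\end{enumerate}
\end{thm}

We postpone the proof to \S\ref{sec:key}. Since $\St$ commutes with plethystic substitution, part (2) and Proposition \ref{prop:strata} have the following consequence.

\begin{cor}\label{cor:stable}
For any $\gamma$-system with a twist $\omega$,
\[ \sum_{n\geq1}\e(M_n^s,\omega)z^n=\St\Big(1+\sum_{n\geq1}\e(\M_n,\omega)z^n\Big). \]
\end{cor}

We return to vector bundles. Fix a point of $C$, and use it to identify each component of $\Pic(C)$ with $J$. A character $\chi$ of $H_1(J;\Z)$ of finite order defines a local system on $\Pic(C)$. Let $L_\chi$ be its pullback under the determinant. Since the determinant takes direct sums to tensor products, $L_\chi$ is a twist of our $\gamma$-system. The next lemma is essentially due to Harder--Narasimhan and Atiyah--Bott \cite{HN,AB}.

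\begin{lem}\label{lem:vanishing}
If $\chi\neq1$, then $\e(\M_n,L_\chi)=0$ for all $n\geq1$.
\end{lem}

\begin{proof}
The stack of all bundles of rank $r$ and degree $d$ has the homotopy type of a component of the mapping space $\operatorname{Map}(C,BU(r))$ \cite{AB}. This space is nilpotent \cite[Chapter II]{HMR}, so the deck group of any connected finite Galois cover acts trivially on its rational cohomology. The local system $L_\chi$ is nontrivial, because the determinant has the section $\lambda\mapsto\lambda\oplus\mathcal O^{r-1}$. Hence $L_\chi$ has no cohomology on this stack.

We show by induction on the rank, for all degrees at once, that $L_\chi$ has no cohomology on the semistable locus. An unstable Harder--Narasimhan stratum is homotopy equivalent to a product of stacks of semistable bundles of smaller rank. By induction and the K\"unneth formula, $L_\chi$ has no cohomology on it. Only finitely many strata have a given codimension, so the Gysin sequences complete the induction. Poincar\'e duality on the smooth stack $\M_n$ then gives the vanishing with compact supports.
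\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:triangular}, the $K$-linear operator $f\mapsto q(f\circ\sD)^\flat-f^\flat\circ\sS$ is triangular on the degree $n$ part of $\Lambda$. Its diagonal entries are the units $(q-1)q^{\delta(\tau)}$. So \eqref{eq:main} has a unique solution, and by Theorem \ref{thm:key}(1) this solution is the element $\sF_n$ of \eqref{eq:defF}.

Corollary \ref{cor:stable} gives $\e(M_k^s)=s_k$. Together with Lemma \ref{lem:vanishing}, it also gives $\e(M_k^s,L_\chi)=0$ for $\chi\neq1$. If $\chi$ has order $e$, it follows that $\e(M_k^s,L_\chi^m)=s^{(e)}_{k,m}$. By Proposition \ref{prop:strata},
\[ \e(\wt M_n,L_\chi)=\sF_n^\flat\circ s^{(e)}. \]
The case $e=1$ is the first formula. The right-hand side vanishes unless $e\mid n$, because $\sF_n^\flat$ has degree $n$.

Tensor product defines a Galois cover $N_n\times J\to M_n$, which is the pullback of multiplication by $r$ on $J$. The same holds for the stacks. By \S\ref{subsec:construction}, the induced cover of $\wt M_n$ is $\wt N_n\times J$. Decomposing its cohomology under the deck group gives
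\[ \e(\wt N_n)\,(1-u)^g(1-v)^g=\sum_{\chi^r=1}\e(\wt M_n,L_\chi). \]
There are $\varphi_{2g}(e)$ characters of order $e$, and the second formula follows.
\end{proof}

\begin{rem}
The proof also determines the action of the $r$-torsion group $J[r]$ on $H^*(\wt N_n)$. Only characters of order dividing $\gcd(r,d)$ occur.
\end{rem}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}
We construct a supply of $\gamma$-systems which is large enough to detect identities in $\Lambda$, and in which everything can be computed.

\subsection{Quivers with moving vertices}
Let $I=\coprod_cI_c$ be a finite disjoint union of affine spaces $I_c=\A^{d_c}$. Give each component a size $n_c\geq1$ and an auxiliary variable $t_c$. We regard $I$ as a sequence of varieties indexed by size, with the twist which equals $t_c$ on $I_c$. The family attached to $I$ by Lemma \ref{lem:conf} is
\[ \xi_{n,m}=\sum_{c\,:\,n_c=n}q^{d_c}t_c^m. \]

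\begin{lem}\label{lem:detect}
If $f\in\Lambda$ satisfies $f\circ\xi=0$ for every $I$, then $f=0$.
\end{lem}

\begin{proof}
The polynomial $f$ involves finitely many variables $p_k(n,m)$. It vanishes at the vectors with coordinates $\sum_{n_c=n}q^{kd_c}t_c^{km}$, where the $t_c$ are now specialized to arbitrary elements of $\QQ^\times$. These vectors form a set closed under addition. They span the ambient space over the fraction field of $K$, because the functions $(d,t)\mapsto q^{kd}t^{km}$ are distinct characters of the monoid $\Z_{\geq0}\times\QQ^\times$. In characteristic zero, a spanning set closed under addition is Zariski dense.
\end{proof}

Consider the quiver with vertex set $I(\C)$ and with $\gamma n_in_j+\delta_{ij}$ numbered arrows from $i$ to $j$, where $n_i$ is the size of the component containing $i$. For a representation $E$ of finite total dimension, with spaces $E(i)$, set
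\[ |E|=\sum_in_i\dim E(i),\qquad \omega(E)=\prod_c\prod_{i\in I_c}t_c^{\dim E(i)}. \]
The usual formula for the Euler form of a quiver gives \eqref{eq:euler}. Sorting representations by their support, we parameterize those of size $n$ by the smooth stack
\begin{equation}\label{eq:MI}
\M_n(I)=\coprod_{|\sigma|=n}\big[(\Conf_\sigma(I)\times R_\sigma)/(G_\sigma\rtimes W_\sigma)\big].
\end{equation}
Its good quotient is $M_n(I)=\coprod_\sigma(\Conf_\sigma(I)\times Y_\sigma)/W_\sigma$.

These data form a $\gamma$-system with twist $\omega$. Indeed, $W_\sigma$ acts freely on $\Conf_\sigma(I)$, so property (a) is the slice theorem for $R_\sigma$ \cite{Lu,LP}. For (b), the numbered stratum of type $\tau$ in $Y_\sigma$ is a disjoint union, over the possible dimension vectors of the summands, of configuration spaces of simple representations \cite{LP}. On each piece, restricting each summand to its own support defines a morphism to $\Conf_\tau(M^s(I))$. Taken together over all $\sigma$, these morphisms give a bijection, since a numbered semisimple object is the same thing as its list of summands.

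\subsection{Counting simple representations}
\begin{lem}\label{lem:count}
We have
\[ 1+\sum_{n\geq1}\e(\M_n(I),\omega)z^n=\mathsf A_1\circ\xi\qquad\text{and}\qquad \e(M_n^s(I),\omega^m)=\sS_{n,m}\circ\xi. \]
\end{lem}

\begin{proof}
Replacing $\omega$ by $\omega^m$ amounts to replacing each $t_c$ by $t_c^m$, so we may take $m=1$. We follow the method of \cite{MR09}. All the spaces are defined over $\Z$, and we count their points over a finite field $\F_q$ of large characteristic.

The $\F_q$-points of the stacks \eqref{eq:MI} are representations over $\overline{\F}_q$ with a Frobenius descent datum. They form an abelian category in which \eqref{eq:euler} holds over $\F_q$. By Lang's theorem, its simple objects correspond to the closed points of $\coprod_nM_n^s(I)$, and the endomorphism ring of a simple object is the residue field of its point. Put
\[ A=\sum_E\frac{\omega(E)\,z^{|E|}}{|\Aut E|}, \]
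summed over isomorphism classes. We use Euler's identity
\begin{equation}\label{eq:eulerid}
\sum_{m\geq0}\frac{T^m}{(1-b)(1-b^2)\cdots(1-b^m)}=\exp\sum_{k\geq1}\frac{T^k}{k(1-b^k)}.
\end{equation}

First, a dimension vector over $\F_q$ assigns a multiplicity $m_i$ to each closed point $i$ of $I$. Let $q_i$ be the order of the residue field of $i$. Since $\dim R_\sigma=\gamma|\sigma|^2+\dim G_\sigma$, the objects with a given dimension vector of size $n$ have total mass
\[ Q^{n^2}\prod_i\frac{q_i^{m_i^2}}{|\GL_{m_i}(\F_{q_i})|}=Q^{n^2}\prod_i\frac{1}{(1-q_i^{-1})\cdots(1-q_i^{-m_i})}. \]
Applying \eqref{eq:eulerid} with $b=q_i^{-1}$ and multiplying over $i$, we find $A=\mathsf A_1\circ\xi$.

Next, if $B=\bigoplus_jB_j^{\oplus m_j}$ with the $B_j$ simple and distinct, and $|\operatorname{End}B_j|=q_j$, set
\[ \mu(B)=\prod_j(-1)^{m_j}q_j^{\binom{m_j}{2}}. \]
Set $\mu(B)=0$ if $B$ is not semisimple. The $q$-binomial theorem, applied to the socle of $E$, gives $\sum_{B\subset E}\mu(B)=0$ for $E\neq0$. The groupoid of pairs $B\subset E$ with prescribed isomorphism classes of $B$ and $B'=E/B$ has mass
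\[ \frac{|\Ext^1(B',B)|}{|\Hom(B',B)|\,|\Aut B|\,|\Aut B'|}=\frac{Q^{|B||B'|}}{|\Aut B|\,|\Aut B'|}. \]
These two facts say that $A^\dagger=\sum_B\mu(B)\omega(B)z^{|B|}/|\Aut B|$. This sum is a product over the simple objects, and each factor is the series \eqref{eq:eulerid} with $b=q_j$. Write $M^s_{n,\mathbf a}$ for the part of $M_n^s(I)$ on which $\omega=t^{\mathbf a}$. Collecting the factors gives
\[ A^\dagger=\exp\sum_{k\geq1}\frac{1}{k(1-q^k)}\sum_{n,\mathbf a}\big|M^s_{n,\mathbf a}(\F_{q^k})\big|\,t^{k\mathbf a}z^{kn}. \]

By induction on $n$, the number $|M^s_{n,\mathbf a}(\F_q)|$ is the coefficient of $t^{\mathbf a}z^n$ in $\St(\mathsf A_1\circ\xi)$. This is a rational function of $q$ with integer values at infinitely many integers, so it is a polynomial. Katz's theorem \cite{Ka} states that if the point counts of a spreading out of a complex variety are given by a polynomial in $q$, then its Hodge--Deligne polynomial is the same polynomial in $uv$. This proves the second formula. For the first, the part of $\M_n(I)$ on which $\omega=t^{\mathbf a}$ is the quotient of a variety by $\GL_N$, where $N$ is the total dimension. The same argument applies to that variety.
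\end{proof}

\subsection{Comparing the two stratifications}
\begin{proof}[Proof of Theorem \ref{thm:key}]
We compute $\e(\wt M_n(I),\omega)$ in two ways. Stratifying by the type of the semisimple object, Proposition \ref{prop:strata} and Lemma \ref{lem:count} give
\[ \e(\wt M_n(I),\omega)=\sF_n^\flat\circ\sS\circ\xi. \]
On the other hand, we can decompose by support. By \eqref{eq:MI} and base change,
\[ \wt M_n(I)=\coprod_{|\sigma|=n}\big(\Conf_\sigma(I)\times\wt Y_\sigma\big)/W_\sigma. \]
So \eqref{eq:cauchy} and Lemma \ref{lem:conf} give
\[ \e(\wt M_n(I),\omega)=\Big(\sum_{|\sigma|=n}\ch_\sigma(\wt Y_\sigma)\Big)^\flat\circ\xi. \]
By Lemma \ref{lem:cone}, we have $\ch_\sigma(\wt Y_\sigma)=q^{\delta(\sigma)+1}\ch_\sigma(F_\sigma)$ unless $\sigma$ is stable. For the stable type, $\ch_\sigma(\wt Y_\sigma)=q^{\delta(\sigma)}x_{n,1}$. Therefore
\[ \sum_{|\sigma|=n}\ch_\sigma(\wt Y_\sigma)=\big(q\,\sF_n-(q-1)x_{n,1}\big)\circ\sD. \]
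Thus the two sides of \eqref{eq:main} agree after substituting $\xi$, for every $I$. Lemma \ref{lem:detect} gives (1).

For (2), Proposition \ref{prop:strata} and Lemma \ref{lem:count} give $(1+\sum_n\sZ_n^\flat z^n)\circ\sS\circ\xi=\mathsf A_1\circ\xi$. By Lemma \ref{lem:detect} we may drop $\xi$. Applying $\St$, we obtain
\[ \St\Big(1+\sum_n\sZ_n^\flat z^n\Big)\circ\sS=\sum_n\sS_{n,1}z^n=\Big(\sum_nx_{n,1}z^n\Big)\circ\sS. \]
Substitution of $\sS$ is injective by \eqref{eq:triangular}, so (2) follows.
\end{proof}

\section{Numerical applications}\label{sec:numerical}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Expanding the definition, the coefficients of $z$, $z^2$, $z^3$ in $\St(P)/(q-1)$ are
\begin{equation}\label{eq:St}
\begin{gathered}
P_1,\qquad P_2-(Q-\tfrac12)P_1^2-\tfrac12\psi_2(P_1),\\
P_3-(2Q^2-1)P_1P_2+(Q^3-Q+\tfrac13)P_1^3-\tfrac13\psi_3(P_1).
\end{gathered}
\end{equation}
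Write $x=x_{1,1}$, $\kappa=qQ$ and $b=[\gamma][\gamma+1]/[2]$. Put
\[ \mathsf B=\tfrac12([\gamma]x)^2+\tfrac12\psi_2([\gamma]x),\qquad \mathsf C=\tfrac16c_1x^3+\tfrac12c_2x\psi_2(x)+\tfrac13c_3\psi_3(x). \]
Applying \eqref{eq:St} to $\mathsf A_m$ gives $\sS_{1,m}=\kappa x_{1,m}$ and
\begin{align*}
\sS_{2,1}&=qQ^4x_{2,1}+(q-1)\kappa^2\mathsf B,\\
\sS_{3,1}&=qQ^9x_{3,1}+(q-1)q^2Q^5[2\gamma]^2x_{2,1}x+(q-1)\kappa^3\big(\mathsf C-[2\gamma]^2x\mathsf B\big).
\end{align*}
The operator $\flat$ fixes each $x_{n,m}$ and the product $x_{2,1}x$. It also satisfies
\[ \mathsf B^\flat=\mathsf B-bx_{1,2},\qquad (x_{1,2}x)^\flat=x_{1,2}x-x_{1,3},\qquad \mathsf C^\flat=\mathsf C-c'x_{1,2}x+(c'-c'')x_{1,3}. \]
Comparing the terms of \eqref{eq:main} which involve only alphabets with $m=1$, we get
\[ \sF_2=x_{2,1}+\mathsf B+f_1x_{1,2},\qquad \sF_3=x_{3,1}+[2\gamma]^2x_{2,1}x+\mathsf C+f_2x_{1,2}x+f_3x_{1,3} \]
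for some $f_i\in K$. The coefficients of $x_{1,2}$, $x_{1,2}x$ and $x_{1,3}$ in \eqref{eq:main} then give
\begin{gather*}
f_1-b=q(f_1-\kappa b),\qquad f_2-c'=q(f_2-\kappa c'),\\
f_3-f_2+c'-c''=q\big(f_3-\kappa f_2+\kappa^2(c'-c'')\big).
\end{gather*}
The solution is
\[ f_1=[\gamma+2]b,\qquad f_2=[\gamma+2]c',\qquad f_3=[2\gamma+3]c''+q[\gamma+1]^2c'. \]
Hence
\begin{align*}
\sF_2^\flat&=x_{2,1}+\mathsf B+q[\gamma+1]b\,x_{1,2},\\
\sF_3^\flat&=x_{3,1}+[2\gamma]^2x_{2,1}x+\mathsf C+q[\gamma+1]c'x_{1,2}x+\big(q[2\gamma+2]c''+q^2[\gamma][\gamma+1]c'\big)x_{1,3}.
\end{align*}
Now apply Theorem \ref{thm:main}. For prime $n$, only the term $x_{1,n}$ survives the substitution $s^{(n)}$, and $1+\varphi_{2g}(n)=n^{2g}$.
\end{proof}

To obtain Betti numbers, compute $s_1,s_2,s_3$ from \eqref{eq:zagier} and \eqref{eq:St}, evaluate the formulas, and then set $u=v=-t$. For $g=2$, $r=2$, $d=0$ this gives $1+17t^2+17t^4+t^6$. This is the Poincar\'e polynomial of $N_2=\PP^3$ blown up at the sixteen nodes of the Kummer surface.

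For $g=2$, $r=3$, $d=0$, divide the expression in Corollary \ref{cor:small}(2) by $s_1=(1+t)^4$. Its first five terms contribute
\[ 1+3t^2+8t^3+17t^4+24t^5+51t^6+52t^7+69t^8+52t^9+51t^{10}+\cdots. \]
With $q=t^2$, its last two terms contribute
\[ q(1+5q+8q^2+5q^3+q^4)(1+t)^4+81\,q(1+4q+10q^2+14q^3+10q^4+4q^5+q^6). \]
The sum gives the last row of Table \ref{table:betti}. As a check, $b_2=85$ counts the theta class and $84$ exceptional divisors. Of these, $81$ lie over the points $\lambda^{\oplus3}$ with $\lambda^3\cong\mathcal O$, and one lies over each of the other three strata of strictly semistable bundles.

\begin{rem}
By the proof of Lemma \ref{lem:cone}, for $n\geq 2$ the fibre of type $\{(1,n)\}$ is the partial desingularization of $\PP(\mathfrak{sl}_n^{\oplus(\gamma+1)})\git\operatorname{PGL}_n$. Its Betti numbers are therefore given by the coefficient of $x_{1,n}$ in $\sF_n$. For pairs of traceless $3\times3$ matrices this coefficient is
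\[ f_3=1+4q+11q^2+19q^3+19q^4+11q^5+4q^6+q^7. \]
\end{rem}

\section{Sheaves on $\PP^2$}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
A class in $K_0(\PP^2)$ is determined by its Hilbert polynomial. Since $\nu$ is primitive, the semistable sheaves with class a positive multiple of $\nu$ are exactly those with one fixed reduced Hilbert polynomial. Together with the zero sheaf, they form an abelian category closed under extensions. Give a sheaf of class $n\nu$ the size $n$.

These sheaves have support of positive dimension, because $\chi(\nu,\nu)\neq0$. For two of them, Serre duality and semistability give
\[ \Ext^2(E,E')=\Hom(E',E(-3))^\vee=0. \]
Hence \eqref{eq:euler} holds with $\gamma=-\chi(\nu,\nu)$. The same vanishing shows that $M_n$ is a good quotient of a smooth open subset of a Quot scheme, and the normal space to the orbit of a polystable sheaf $E$ is $\Ext^1(E,E)$ \cite[Chapter 4]{HL}. Properties (a) and (b) of Definition \ref{defn:system} now follow from Luna's slice theorem, exactly as for bundles. So these sheaves form a $\gamma$-system.

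Take the trivial twist. Corollary \ref{cor:stable} gives $\e(M_k^s)=s_k$, and Proposition \ref{prop:strata} gives $\e(\wt M_n)=\sF_n^\flat\circ s^{(1)}$.
\end{proof}

\begin{thebibliography}{FMSV24}
\footnotesize

\bibitem[AB83]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem[BD07]{BD} K. Behrend and A. Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. 212 (2007), 617--644.

\bibitem[CCK05]{CCK} I. Choe, J. Choy and Y.-H. Kiem, \emph{Cohomology of the moduli space of Hecke cycles}, Topology 44 (2005), 585--608.

\bibitem[EK00]{EK} R. Earl and F. Kirwan, \emph{The Hodge numbers of the moduli spaces of vector bundles over a Riemann surface}, Q. J. Math. 51 (2000), 465--483.

\bibitem[ER21]{ER} D. Edidin and D. Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. 170 (2021), 827--880.

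\bibitem[FST25]{FST} C. Felisetti, A. Szenes and O. Trapeznikova, \emph{Parabolic bundles and the intersection cohomology of moduli spaces of vector bundles on curves}, arXiv:2502.20327.

\bibitem[FMSV24]{FMSV} L. Ferroni, J. Matherne, M. Stevens and L. Vecchi, \emph{Hilbert--Poincar\'e series of matroid Chow rings and intersection cohomology}, Adv. Math. 449 (2024).

\bibitem[FMV24]{FMV} L. Ferroni, J. Matherne and L. Vecchi, \emph{Chow functions for partially ordered sets}, arXiv:2411.04070.

\bibitem[GO22]{GO} A. G and A. O'Desky, \emph{Polysymmetric functions and motivic measures of configuration spaces}, arXiv:2207.04529.

\bibitem[Get95]{Ge} E. Getzler, \emph{Mixed Hodge structures of configuration spaces}, arXiv:alg-geom/9510018.

\bibitem[GP06]{GP} E. Getzler and R. Pandharipande, \emph{The Betti numbers of $\overline{\mathcal M}_{0,n}(r,d)$}, J. Algebraic Geom. 15 (2006), 709--732.

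\bibitem[Gon08]{Go} C. Gonz\'alez-Mart\'inez, \emph{The Hodge--Poincar\'e polynomial of the moduli spaces of stable vector bundles over an algebraic curve}, arXiv:0809.0287.

\bibitem[HN75]{HN} G. Harder and M. S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. 212 (1975), 215--248.

\bibitem[HMR75]{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem[HL10]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JKKW05]{JKKW} L. Jeffrey, Y.-H. Kiem, F. Kirwan and J. Woolf, \emph{Intersection pairings on singular moduli spaces of bundles over a Riemann surface and their partial desingularisations}, arXiv:math/0505362.

\bibitem[JKU21]{JKU} D. Jensen, M. Kutler and J. Usatine, \emph{The motivic zeta functions of a matroid}, J. London Math. Soc. 103 (2021), 604--632.

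\bibitem[KK25]{KK} S. Kannan and L. K\"uhne, \emph{The $\mathbb S_n$-equivariant Chow polynomial of the braid matroid}, arXiv:2504.19829.

\bibitem[Kat08]{Ka} N. Katz, appendix to T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008), 555--624.

\bibitem[KL04]{KL} Y.-H. Kiem and J. Li, \emph{Desingularizations of the moduli space of rank 2 bundles over a curve}, Math. Ann. 330 (2004), 491--518.

\bibitem[Kir85]{K85} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. 122 (1985), 41--85.

\bibitem[Kir86]{K86} F. Kirwan, \emph{On the homology of compactifications of moduli spaces of vector bundles over a Riemann surface}, Proc. London Math. Soc. 53 (1986), 237--266.

\bibitem[Las96]{La} Y. Laszlo, \emph{Local structure of the moduli space of vector bundles over curves}, Comment. Math. Helv. 71 (1996), 373--401.

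\bibitem[LR96]{LR} G. Laumon and M. Rapoport, \emph{The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve}, Internat. J. Math. 7 (1996), 29--45.

\bibitem[LP90]{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem[Lun73]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem[MR09]{MR09} S. Mozgovoy and M. Reineke, \emph{On the number of stable quiver representations over finite fields}, J. Pure Appl. Algebra 213 (2009), 430--439.

\bibitem[MR15]{MR15} S. Mozgovoy and M. Reineke, \emph{Intersection cohomology of moduli spaces of vector bundles over curves}, arXiv:1512.04076.

\bibitem[Sai90]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Zag96]{Za} D. Zagier, \emph{Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula}, Israel Math. Conf. Proc. 9 (1996), 445--462.

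\end{thebibliography}

\end{document}
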